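\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\feta}{{\boldsymbol{\eta}}}
\newcommand{\bth}{{\boldsymbol{\theta}}}
\newcommand{\bS}{{\boldsymbol{\Sigma}}}
\newcommand{\bk}{{\mathbf{k}}}
\newcommand{\bn}{{\mathbf{n}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\br}{{\mathbf{r}}}
\newcommand{\bu}{{\mathbf{e}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\zero}{{\mathbf{0}}}
\newcommand{\Mbar}{{\overline{\mathbf{M}}}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the equivalence of ensembles\\ for multi-species zero-range invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

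\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grosskinsky's theorem that the canonical measures of a two-species zero-range process approach a grand-canonical product measure in specific relative entropy, with or without condensation. The chemical potential is the slope, up to sign, of a plane supporting the concave envelope of the finite-volume entropies. A geometric series identifies this plane with the pressure, and a tiling of the lattice gives the matching bound on the partition function. No probabilistic limit theorem, truncation or distinction between phases is needed. The proof works for any number of species and dispenses with the regularity assumptions of the original theorem.
\end{abstract}

\textbf{keywords.} zero-range process; equivalence of ensembles; relative entropy; concave envelope

\section{Introduction}
In a zero-range process, particles leave a lattice site at rates determined by the occupation of that site alone \cite{spitzer}. A site can hold any number of particles, and for suitable rates the stationary product measures reach only part of the possible densities. At the remaining densities the system condenses \cite{evans,eh05}. The equivalence of ensembles states that even then the canonical measures, which have fixed particle numbers, are close to a grand-canonical product measure. For one species this was proved by relative entropy methods in \cite{gss}; see \cite{cg} for a review, and Janson \cite{janson} for arbitrary one-species weights. Condensation with two species was found in \cite{eh03}, and its metastable dynamics has recently been studied in \cite{kl}.

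The equivalence of ensembles for two species is the main theorem of Grosskinsky \cite[Theorem 3.1]{g}. Let $\pi_{L,\bN}$ be the canonical measure with $\bN$ particles on $L$ sites, and $\nu^L_\bmu$ the grand-canonical measure with chemical potential $\bmu$ and pressure $p(\bmu)$. The theorem says that
\begin{equation}\label{intro}
\frac1L\,H\big(\pi_{L,\bN_L}\,\big|\,\nu^L_{\Mbar(\brho)}\big)\to0
\quad\mbox{whenever}\quad \bN_L/L\to\brho\in(0,\infty)^2\ ,
\end{equation}
where $\Mbar(\brho)$ maximizes $\brho\cdot\bmu-p(\bmu)$. The proof in \cite{g} analyses the boundary of the domain of $p$. It constructs the maximizer, shows that the excess density is normal to the boundary, and uses a regularity assumption on the weights to obtain subexponential decay in the normal directions. The excess particles are then put on one site, or on two sites at a corner of the domain. The other particles are treated by Gaussian and stable local limit theorems.

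One can also approach (\ref{intro}) through Cram\'er's theorem in $\R^2$, of which it is a local form. One must then pass from small balls of densities to the exact value $\bN_L$, and show that the maximizer exists. The difficulty of the condensed case is still present on this route, inside Cram\'er's lower bound. That bound is usually proved by truncation, tilting and the law of large numbers, or by the subadditive method of Ruelle and Lanford \cite{ruelle,lanford}; see \cite{dz}. The shortest proof we know is that of Cerf and Petit \cite{cp} on the line, extended to vector spaces by Petit \cite{petit}. They construct the limiting entropy, prove that it is concave, identify its conjugate with the pressure by a truncation argument, and invert the Legendre transform.

Here we prove (\ref{intro}) directly, in two steps. Let $\varphi$ be the least concave function with $\varphi(\bN/L)\geq\frac1L\log Z_{L,\bN}$ for all $L$ and $\bN$, where $Z_{L,\bN}$ is the canonical partition function.
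\begin{itemize}
\item[1.] A plane supporting $\varphi$ at $\brho$ bounds all partition functions at once. Summing these bounds in a geometric series shows that the plane has slope $-\Mbar(\brho)$ and intercept $p(\Mbar(\brho))$. In particular the maximizer exists.
\item[2.] Tiling the lattice with copies of finitely many small systems shows that $\liminf\frac1L\log Z_{L,\bN_L}\geq\varphi(\brho)$, for the exact particle numbers $\bN_L$.
\end{itemize}
Gluing small systems together is the idea of \cite{ruelle,lanford}. From \cite{cp}, the closest earlier argument, we take the idea of bounding the pressure by the entropy through an $L$-th root and using a supporting line. The saving comes from working with $\varphi$ in place of the limiting entropy. It is concave by definition, so no limit has to be constructed first, and one tiling replaces both the subadditive lemma and the correction of the particle numbers. The geometric series replaces the truncation. Apart from monotone convergence, the only result quoted in the proof is that a concave function has a supporting plane at an interior point.

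Section 2 defines the ensembles and the envelope, and Section 3 states the theorem. All proofs are in Section 4. Section 5 recalls the link with zero-range dynamics and gives an example outside the assumptions of \cite{g}. The supporting plane theorem is stated in the appendix.

\section{Preliminaries}

\subsection{Canonical and grand-canonical measures}
We follow the notation of \cite{g}, but allow any number $d\geq1$ of species in place of $d=2$. Let $\N=\{0,1,\ldots\}$ and fix a weight $w:\N^d\to(0,\infty)$. A configuration on $L\geq1$ sites is an element $\feta=(\feta(1),\ldots,\feta(L))$ of $(\N^d)^L$. Its weight and particle numbers are
\begin{equation}
w^L(\feta)=\prod_{x=1}^L w\big(\feta(x)\big)\ ,\qquad \bS_L(\feta)=\sum_{x=1}^L\feta(x)\ .
\end{equation}
For $\bN\in\N^d$ the \textit{canonical measure} is
\begin{equation}\label{ce}
\pi_{L,\bN}(\feta)=\frac{w^L(\feta)}{Z_{L,\bN}}\,\delta_{\bS_L(\feta),\bN}\ ,\qquad
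Z_{L,\bN}=\sum_{\feta:\,\bS_L(\feta)=\bN}w^L(\feta)\in(0,\infty)\ .
\end{equation}
For $\bmu\in\R^d$ the \textit{grand-canonical measure} is
\begin{equation}\label{gce}
\nu_\bmu^L(\feta)=\frac{w^L(\feta)\,e^{\bmu\cdot\bS_L(\feta)}}{z(\bmu)^L}\ ,\qquad
z(\bmu)=\sum_{\bk\in\N^d}w(\bk)\,e^{\bmu\cdot\bk}\in(0,\infty]\ ,
\end{equation}
provided that $z(\bmu)$ is finite. We use two relations between the partition functions:
\begin{align}
z(\bmu)^L&=\sum_{\bN\in\N^d}Z_{L,\bN}\,e^{\bmu\cdot\bN}\ ,\label{power}\\
Z_{L+L',\,\bN+\bN'}&\geq Z_{L,\bN}\,Z_{L',\bN'}\ .\label{super}
\end{align}
The first follows by expanding the power, and holds also when $z(\bmu)=\infty$. The second follows by keeping only the configurations with $\bN$ particles on the first $L$ sites.

\subsection{The pressure and the concave envelope}
Our only assumption on the positive weight $w$ is that
\begin{equation}\label{cond}
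z(\bmu)<\infty\quad\mbox{for at least one }\bmu\in\R^d\ .
\end{equation}
Without it there is no grand-canonical measure. The bound $w(\bk)\leq\xi^{|\bk|}$ assumed in \cite{g} implies (\ref{cond}), as one sees by taking all $\mu_i<-\log\max\{\xi,1\}$.

The \textit{pressure} is $p=\log z:\R^d\to(-\infty,\infty]$. Let $D_\mu$ be the set of $\bmu$ for which $z(\bmu)$ and all the densities $R_i(\bmu)=\langle\eta_i\rangle_{\nu^1_\bmu}$ are finite, where brackets denote expectation. The grand-canonical entropy density is
\begin{equation}
s(\brho)=\sup_{\bmu\in D_\mu}\big(\brho\cdot\bmu-p(\bmu)\big)\ .
\end{equation}

A \textit{block} is a pair $(l,\bn)$ of an integer $l\geq1$ and a vector $\bn\in\N^d$, thought of as $l$ sites holding $\bn$ particles. A \textit{mixture} is a finite list of blocks $(l_j,\bn_j)$ with volume fractions $t_j\geq0$, $\sum_jt_j=1$. Its \textit{density} and \textit{value} are
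\begin{equation}\label{mix}
\br=\sum_j t_j\,\frac{\bn_j}{l_j}\ ,\qquad v=\sum_j t_j\,\frac{\log Z_{l_j,\bn_j}}{l_j}\ .
\end{equation}
We define the envelope on $[0,\infty)^d$ by
\begin{equation}\label{phi}
\varphi(\br)=\sup\big\{v\,\big|\,v\mbox{ is the value of a mixture of density }\br\big\}\ .
\end{equation}
The first step of the proof is the following statement.

\begin{proposition}\label{prop}
Assume (\ref{cond}) and let $\brho\in(0,\infty)^d$. The function $\bmu\mapsto\brho\cdot\bmu-p(\bmu)$ has exactly one maximizer $\Mbar(\brho)$ in $\R^d$. It belongs to $D_\mu$, and
\begin{equation}\label{dual}
\varphi(\brho)=p\big(\Mbar(\brho)\big)-\brho\cdot\Mbar(\brho)=-s(\brho)\ .
\end{equation}
\end{proposition}
Thus $\Mbar(\brho)$ is also the unique maximizer in $D_\mu$, which is how it is defined in \cite{g}.

\section{Main Results}
For probability measures on a countable set, let $H(\pi|\nu)=\langle\log(\pi/\nu)\rangle_\pi$ be the relative entropy. By (\ref{ce}) and (\ref{gce}), the ratio $\pi_{L,\bN}/\nu_\bmu^L$ has the constant value $1/\nu_\bmu^L(\bS_L=\bN)\geq1$ on the support of $\pi_{L,\bN}$. So for $\bmu\in D_\mu$ the specific relative entropy is
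\begin{equation}\label{h}
h_{L,\bN}(\bmu):=\frac1L\,H\big(\pi_{L,\bN}\big|\nu_\bmu^L\big)
=p(\bmu)-\frac{\bmu\cdot\bN}{L}-\frac1L\log Z_{L,\bN}\ \geq\ 0\ .
\end{equation}

\begin{theorem}\label{main}
Assume (\ref{cond}). For every $\brho\in(0,\infty)^d$ and every sequence $\bN_L\in\N^d$ with $\bN_L/L\to\brho$,
\begin{equation}\label{eoe}
\lim_{L\to\infty}h_{L,\bN_L}\big(\Mbar(\brho)\big)=0
\qquad\mbox{and}\qquad
\lim_{L\to\infty}\frac1L\log Z_{L,\bN_L}=-s(\brho)\ .
\end{equation}
\end{theorem}
For $d=2$ this contains \cite[Theorem 3.1]{g}. There it is assumed in addition that $w$ has a $C^1$ extension to $[0,\infty)^2$ for which $\frac1r\log w(r\bu)$ converges, as $r\to\infty$, to a finite continuous function of the direction $\bu$.

Convergence of local observables follows in the usual way \cite{cs75,cs84,g}.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, let $f$ be a function of $\feta(1),\ldots,\feta(n)$ for some fixed $n$, and write $\nu=\nu^n_{\Mbar(\brho)}$. If $\langle e^{\epsilon|f|}\rangle_\nu<\infty$ for some $\epsilon>0$, in particular if $f$ is bounded, then $\langle f\rangle_{\pi_{L,\bN_L}}\to\langle f\rangle_\nu$.
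\end{corollary}

\section{Proofs}

\subsection{Proof of the result of Section 2}

\textbf{Proof of Proposition \ref{prop}.}
Keeping one term in (\ref{power}) gives $\frac1l\log Z_{l,\bn}\leq p(\bmu)-\bmu\cdot\bn/l$ for each block. Averaging over a mixture, we get
\begin{equation}\label{upper}
\varphi(\br)\leq p(\bmu)-\bmu\cdot\br\qquad\mbox{for all }\br\in[0,\infty)^d,\ \bmu\in\R^d\ .
\end{equation}
So $\varphi<\infty$ by (\ref{cond}). Also $\varphi>-\infty$, because every $\br$ is a convex combination of points of $\N^d$. Since a convex combination of two mixtures is a mixture, $\varphi$ is concave. It therefore has a supporting plane at the interior point $\brho$ (Theorem \ref{support}): there are $a\in\R$ and $\bar\bmu\in\R^d$ such that $\varphi(\br)\leq a-\bar\bmu\cdot\br$ on $[0,\infty)^d$, with equality at $\br=\brho$. A single block is a mixture, so
\begin{equation}\label{allblocks}
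Z_{l,\bn}\,e^{\bar\bmu\cdot\bn}\leq e^{al}\qquad\mbox{for all }l\geq1,\ \bn\in\N^d\ .
\end{equation}
Let $\epsilon>0$ and $\one=(1,\ldots,1)$. Inserting (\ref{allblocks}) in (\ref{power}) yields
\begin{equation}\label{geom}
z(\bar\bmu-\epsilon\one)^l\ \leq\ e^{al}\sum_{\bn\in\N^d}e^{-\epsilon\one\cdot\bn}\ =\ e^{al}\,(1-e^{-\epsilon})^{-d}\ .
\end{equation}
Taking $l$-th roots and letting $l\to\infty$ gives $z(\bar\bmu-\epsilon\one)\leq e^a$. By monotone convergence as $\epsilon\searrow0$ we get $p(\bar\bmu)\leq a$. Together with (\ref{upper}), this shows that
\begin{equation}
p(\bar\bmu)-\bar\bmu\cdot\brho\ \leq\ a-\bar\bmu\cdot\brho\ =\ \varphi(\brho)\ \leq\ p(\bmu)-\bmu\cdot\brho\qquad\mbox{for all }\bmu\in\R^d\ .
\end{equation}
Hence $\bar\bmu$ is a maximizer, and it satisfies the first equality in (\ref{dual}).

It remains to check that $\bar\bmu$ lies in $D_\mu$ and is unique. With expectations taken under $\nu^1_{\bar\bmu}$, maximality reads
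\begin{equation}\label{max}
\big\langle e^{\bth\cdot(\feta-\brho)}\big\rangle=e^{p(\bar\bmu+\bth)-p(\bar\bmu)-\bth\cdot\brho}\geq1\qquad\mbox{for all }\bth\in\R^d\ .
\end{equation}
Take $\bth=-t\bu_i$, where $t>0$ and $\bu_i$ is the $i$-th unit vector. Then $\langle e^{-t\eta_i}\rangle\geq e^{-t\rho_i}\geq1-t\rho_i$, so $\langle(1-e^{-t\eta_i})/t\rangle\leq\rho_i$. Monotone convergence as $t\searrow0$ gives $\langle\eta_i\rangle\leq\rho_i$. Thus $\bar\bmu\in D_\mu$, which also gives the second equality in (\ref{dual}). If $\bar\bmu+\bth$ is a maximizer too, then $Y=e^{\bth\cdot(\feta-\brho)/2}$ satisfies $\langle Y^2\rangle=1\leq\langle Y\rangle^2$ by (\ref{max}). So $Y$ has variance zero, and since $w>0$ this forces $\bth=\zero$.\hfill$\Box$

\subsection{Proof of the equivalence of ensembles}

\textbf{Proof of Theorem \ref{main}.}
Fix $\delta\in(0,1)$ and a mixture (\ref{mix}) of density $\brho$ and value $v$. On the $L$ sites, place $m_j=\lfloor(1-\delta)\,t_jL/l_j\rfloor$ copies of the block $(l_j,\bn_j)$ for each $j$. The numbers of sites and particles left over are
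\begin{equation}
L'=L-\sum_jm_jl_j=\delta L+O(1)\ ,\qquad
\bN'=\bN_L-\sum_jm_j\bn_j=\delta L\brho+o(L)\ .
\end{equation}
Fix an integer $K>\max_i\rho_i$. Since $\bN'/L'\to\brho\in(0,K)^d$, we have $0\leq N_i'\leq KL'$ for all $i$ once $L$ is large. The leftover particles then fit on the leftover sites with at most $K$ of each species per site. Hence $Z_{L',\bN'}\geq c^{L'}$, where $c>0$ is the minimum of $w$ on $\{0,\ldots,K\}^d$. By (\ref{super}),
\begin{equation}\label{tile}
\frac1L\log Z_{L,\bN_L}\ \geq\ \sum_j\frac{m_j}{L}\log Z_{l_j,\bn_j}+\frac{L'}{L}\log c
\ \longrightarrow\ (1-\delta)\,v+\delta\log c
\end{equation}
as $L\to\infty$. Letting $\delta\searrow0$ and then taking the supremum over mixtures, we obtain
\begin{equation}
\liminf_{L\to\infty}\frac1L\log Z_{L,\bN_L}\ \geq\ \varphi(\brho)\ =\ p\big(\Mbar(\brho)\big)-\brho\cdot\Mbar(\brho)\ .
\end{equation}
By (\ref{h}) this says that $\limsup h_{L,\bN_L}(\Mbar(\brho))\leq0$. As $h_{L,\bN_L}\geq0$, the first limit in (\ref{eoe}) follows. The second is equivalent to it by (\ref{h}) and (\ref{dual}).\hfill$\Box$

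\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.}
Let $H_L$ be the relative entropy of the $n$-site marginal of $\pi_{L,\bN_L}$ with respect to $\nu$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals on disjoint sets of sites \cite{cs84}. Since $\pi_{L,\bN_L}$ is permutation invariant, this gives $\lfloor L/n\rfloor H_L\leq L\,h_{L,\bN_L}(\Mbar(\brho))$, so $H_L\to0$. For $0<\lambda<\epsilon$, Jensen's inequality gives
\begin{equation}
\pm\lambda\,\langle f\rangle_{\pi_{L,\bN_L}}\leq H_L+\log\langle e^{\pm\lambda f}\rangle_\nu\ .
\end{equation}
The last term equals $\pm\lambda\langle f\rangle_\nu+o(\lambda)$ as $\lambda\searrow0$. Divide by $\lambda$, let $L\to\infty$, and then let $\lambda\searrow0$.\hfill$\Box$

\section{Connection to zero-range processes}

\subsection{Definition}
Arrange the $L$ sites as a discrete torus. A site with occupation $\bk$, where $k_i\geq1$, emits a particle of species $i$ at rate
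\begin{equation}
g_i(\bk)=w(\bk-\bu_i)/w(\bk)\ ,
\end{equation}
and this particle makes one step of an irreducible, translation invariant random walk. The measures (\ref{ce}) and (\ref{gce}) are stationary for this process \cite{eh03,gs}. Corollary \ref{cor} describes its stationary state locally on a large torus. The proof of Proposition \ref{prop} shows that the limiting measure has densities $R_i(\Mbar(\brho))\leq\rho_i$, and species $i$ condenses when the inequality is strict.

\subsection{An irregular example}
The following is a two-species variant of a weight that is discussed in \cite[Section 5.3]{g} as lying beyond the proof given there. With $m=k_1+k_2$, let
\begin{equation}
w(\bk)=\begin{cases}m^{-4}\ ,&m\in\{1,2,4,8,\ldots\}\ ,\\ 2^{-m}\ ,&\mbox{otherwise}\ .\end{cases}
\end{equation}
The first moments are finite at $\bmu=\zero$, while $z(\bmu)=\infty$ if some $\mu_i>0$. So $D_\mu=(-\infty,0]^2$. Suppose that $\rho_i>R_i(\zero)$ for $i=1,2$. For $\bmu\in D_\mu$, Jensen's inequality gives $p(\bmu)-p(\zero)\geq\sum_i\mu_iR_i(\zero)\geq\bmu\cdot\brho$. Hence $\Mbar(\brho)=\zero$ and both species condense.

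Along either axis $\frac1m\log w$ has the two limit points $0$ and $-\log2$, so the regularity assumption of \cite{g} fails. Putting all excess particles on one site has a cost exponential in $L$, unless their total number is a power of two. Nevertheless $h_{L,\bN_L}(\zero)\to0$ whenever $\bN_L/L\to\brho$, by Theorem \ref{main}.

\section{Summary}
The equivalence of ensembles for product weights follows from the relations (\ref{power}) and (\ref{super}) and one supporting plane. Condensation needs no separate treatment, because the plane is chosen in the space of densities. There $\brho$ is always an interior point, even when $\Mbar(\brho)$ lies on the boundary or at a corner of $D_\mu$. The argument gives no rate of convergence and does not describe the shape of the condensate. For results on the latter under assumptions on the tails of the weights, see \cite{gss,g,janson}.

\appendix
\section{A result from convex analysis}
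\begin{theorem}\label{support}
Let $C\subset\R^d$ be convex, let $\varphi:C\to\R$ be concave, and let $\brho$ be an interior point of $C$. Then there is an affine function $A:\R^d\to\R$ with $\varphi\leq A$ on $C$ and $\varphi(\brho)=A(\brho)$.
\end{theorem}
\textbf{Proof.} Apply \cite[Theorem 23.4]{rock} to $-\varphi$, extended by $+\infty$ outside $C$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{spitzer} F.~Spitzer. Interaction of Markov processes. \textit{Adv. Math.} 5 (1970), 246--290.
\bibitem{evans} M.~R.~Evans. Phase transitions in one-dimensional nonequilibrium systems. \textit{Braz. J. Phys.} 30 (2000), 42--57.
\bibitem{eh05} M.~R.~Evans and T.~Hanney. Nonequilibrium statistical mechanics of the zero-range process and related models. \textit{J. Phys. A} 38 (2005), R195--R240.
\bibitem{gss} S.~Grosskinsky, G.~M.~Sch\"utz and H.~Spohn. Condensation in the zero range process: stationary and dynamical properties. \textit{J. Stat. Phys.} 113 (2003), 389--410.
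\bibitem{cg} P.~Chleboun and S.~Grosskinsky. Condensation in stochastic particle systems with stationary product measures. \textit{J. Stat. Phys.} 154 (2014), 432--465. arXiv:1306.3587.
\bibitem{janson} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \textit{Probab. Surv.} 9 (2012), 103--252. arXiv:1112.0510.
\bibitem{eh03} M.~R.~Evans and T.~Hanney. Phase transition in two species zero-range process. \textit{J. Phys. A} 36 (2003), L441--L447.
\bibitem{kl} S.~Kim and S.~Lee. Condensation and metastability in the supercritical two-species zero-range process via resolvent and $H^1$-approximation. arXiv:2609.03821 (2026).
\bibitem{g} S.~Grosskinsky. Equivalence of ensembles for two-species zero-range invariant measures. \textit{Stochastic Process. Appl.} 118 (2008), 1322--1350. arXiv:math-ph/0608029.
\bibitem{ruelle} D.~Ruelle. \textit{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.
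\bibitem{lanford} O.~E.~Lanford. Entropy and equilibrium states in classical statistical mechanics. In \textit{Lecture Notes in Physics} 20, Springer, 1973.
\bibitem{dz} A.~Dembo and O.~Zeitouni. \textit{Large Deviations Techniques and Applications}. 2nd edition, Springer, 1998.
\bibitem{cp} R.~Cerf and P.~Petit. A short proof of Cram\'er's theorem in $\R$. \textit{Amer. Math. Monthly} 118 (2011), 925--931. arXiv:1002.3496.
\bibitem{petit} P.~Petit. Cram\'er's theorem in measurable locally convex spaces. arXiv:1103.4416 (2011).
\bibitem{cs75} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \textit{Ann. Probab.} 3 (1975), 146--158.
\bibitem{cs84} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a conditional limit theorem. \textit{Ann. Probab.} 12 (1984), 768--793.
\bibitem{gs} S.~Grosskinsky and H.~Spohn. Stationary measures and hydrodynamics of zero range processes with several species of particles. \textit{Bull. Braz. Math. Soc.} 34 (2003), 489--507.
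\bibitem{rock} R.~T.~Rockafellar. \textit{Convex Analysis}. Princeton University Press, 1970.
\end{thebibliography}

\end{document}
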